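# Hypergraph k-cut by listing colourings in order of cost

Claude

*Autonomous unpublished manuscript*

## Abstract

Chandrasekaran and Chekuri proved that a minimum $k$-cut of a hypergraph can be found in deterministic polynomial time for every fixed $k$. We give a short proof that assumes only a maximum-flow algorithm. The algorithm lists vertex colourings in order of cost and stops at the first one whose non-monochromatic edges form a $k$-cut. Each colouring is produced with $O(n)$ maximum flows, and an averaging argument shows that only $O(n^{2k-2})$ colourings are listed. The resulting bound of $O(n^{2k-1})$ maximum flows also improves their bound of $O(n^{8k})$.

## 1. Introduction

Let $G=(V,E)$ be a hypergraph with $n$ vertices, $m$ edges, size $p=\sum_{e\in E}|e|$, and costs $c:E\to\mathbb R_{\ge 0}$. Edges may have any size, and parallel edges are allowed. A set $F\subseteq E$ is a **$k$-cut** if $G-F$ has at least $k$ connected components. The problem Hypergraph-$k$-Cut asks for a $k$-cut of minimum cost $c(F)=\sum_{e\in F}c(e)$.

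**Theorem.** *For every fixed $k$, Hypergraph-$k$-Cut can be solved in deterministic, strongly polynomial time. The algorithm makes $O(n^{2k-1})$ maximum-flow computations, each in a network with $O(n+m)$ nodes and $O(n+p)$ arcs, and does $O(n+p)$ other work per flow.*

### Previous results

Goldschmidt and Hochbaum [9] gave the first polynomial-time algorithm for graphs and fixed $k$. For hypergraphs, Chandrasekaran, Xu and Yu [5] gave a randomized algorithm with running time $\tilde O(pn^{2k-1})$. Fox, Panigrahi and Zhang [7] improved this to $\tilde O(mn^{2k-2})$.

Deterministic polynomial time is the main theorem of Chandrasekaran and Chekuri [3, Theorem 1.1]. Their two algorithms use $n^{O(k^2)}$ and $O(n^{8k})$ minimum-cut computations. They show that a part of an optimal partition is a minimum $(S,T)$-cut for some small sets $S$ and $T$. This rests on an uncrossing theorem whose central lemma has a sixteen-case proof. The $n^{O(k)}$ bound needs three further structural theorems.

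Beideman, Chandrasekaran and Wang [1, 2] extended that method to enumerate all minimum $k$-cuts. To my knowledge, every previous proof of the deterministic result for general hypergraphs and general $k$ goes through these terminal-cut structure theorems.

### What is new

The proof below uses no uncrossing, no structure theorem and no recursion on $k$. It has two short, independent lemmas.

1. If colours are written in binary and decided one bit position at a time, ordinary minimum cuts suffice to list all colourings in order of cost.
2. Only $O(n^{2k-2})$ colourings cost at most the optimum and fail to give a $k$-cut.

The contribution is this algorithm, its analysis, and the improved exponent. We neither use nor reprove the structure theorems of [1–3].

### Credit for the ingredients

The listing procedure is Lawler's method for ranking solutions [11]. Vazirani and Yannakakis [14] used this kind of procedure to list two-sided cuts. The flow network for hypergraph cuts is also due to Lawler [12]. In graphs, lists of cheap two-sided cuts have been used to find $k$-cuts, for example by Nagamochi and Ibaraki [13], Gupta, Lee and Li [8], and Vaughn [15].

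Our counting lemma adapts the contraction argument of Karger and Stein [10] in its hypergraph form [5, 7]. The comparison with $k-1$ random singletons comes from [5, 7]. Very large edges are also treated separately in [4, 5]. Everything we need from these sources is proved below.

## 2. The algorithm

Assume $n\ge k\ge2$, since otherwise the problem is trivial or infeasible. Discard edges with fewer than two vertices. Delete the edges of cost zero, and add them to the output at the end. From now on, **every edge has positive cost and at least two vertices**. Let $\lambda(G)$ be the minimum cost of a $k$-cut.

Put $\ell=\lceil\log_2k\rceil$ and $q=2^\ell\ge k$. A **colouring** is any map $\varphi:V\to\{0,1\}^\ell$. It need not use all $q$ colours. Let $\delta(\varphi)$ be the set of edges that are not monochromatic under $\varphi$. The **cost** of $\varphi$ is $c(\delta(\varphi))$.

> **Algorithm.** List the colourings in nondecreasing order of cost, breaking ties arbitrarily. Stop at the first $\varphi$ for which $\delta(\varphi)$ is a $k$-cut, and return $\delta(\varphi)$.

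Call $\varphi$ a **decoy** if its cost is at most $\lambda(G)$ but $\delta(\varphi)$ is not a $k$-cut.

**Lemma 1.** *The colourings can be listed without repetition, in nondecreasing order of cost, using at most $\ell n$ maximum flows per colouring.*

**Lemma 2.** *There are at most $(k-1)\,q^{k-1}\binom{n}{k-1}\binom{n-1}{k-1}=O(n^{2k-2})$ decoys.*

**Proof of the Theorem.** Let $F^*$ be a minimum $k$-cut. Group the components of $G-F^*$ into $k$ nonempty classes, and give the classes distinct colours. For the resulting colouring $\varphi^*$, the set $\delta(\varphi^*)$ is a $k$-cut contained in $F^*$.

The algorithm therefore stops no later than $\varphi^*$, and every colouring it lists costs at most $\lambda(G)$. So the last one gives a minimum $k$-cut, and all earlier ones are decoys. By the two lemmas, the algorithm uses $O(n^{2k-1})$ maximum flows. The network sizes and the other work are accounted for in Section 3. Any deterministic, strongly polynomial maximum-flow algorithm completes the proof. ∎

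To obtain an optimal partition into exactly $k$ parts, group the components of $G-\delta(\varphi)$ into $k$ nonempty classes in any way.

## 3. Listing: proof of Lemma 1

Fix an order of $V$. Write a colouring as an $\ell\times n$ binary matrix whose columns are the colours of the vertices. Read the matrix **row by row** as a word of length $\ell n$.

Let $X_i$ be the set of vertices with a $1$ in row $i$. For $X\subseteq V$, let $\delta(X)$ be the set of edges meeting both $X$ and $V\setminus X$. Then
$$\delta(\varphi)=\delta(X_1)\cup\dots\cup\delta(X_\ell).$$

**One flow finds a cheapest completion of any prefix.** A proper prefix fixes some complete rows $X_1,\dots,X_j$, where $0\le j<\ell$. In row $j+1$ it prescribes ones on a set $S_1$ and zeros on a set $S_0$, either of which may be empty. Put $F=\delta(X_1)\cup\dots\cup\delta(X_j)$. Every completion costs at least
$$c(F)+c\bigl(\delta(X_{j+1})\setminus F\bigr),$$
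with equality if all later rows are zero. It therefore suffices to minimize $c(\delta(X)\setminus F)$ subject to $S_1\subseteq X\subseteq V\setminus S_0$.

This is a standard minimum-cut problem. Take the nodes $V$, a source with infinite-capacity arcs to $S_1$, and a sink with infinite-capacity arcs from $S_0$. For each $e\in E\setminus F$, add two nodes joined by an arc $e^-\to e^+$ of capacity $c(e)$. Also add infinite-capacity arcs $v\to e^-$ and $e^+\to v$ for all $v\in e$.

Suppose the source side of a finite cut meets $V$ in $X$. If $e\in\delta(X)$, the arc $e^-\to e^+$ must be cut. Otherwise both of its ends can be placed on the side containing $e$, at no cost. So a minimum cut gives the required $X$. The network has at most $n+2m+2$ nodes and $n+m+2p$ arcs.

**From completions to a sorted list.** Maintain a collection of prefixes whose sets of completions partition the colourings not yet listed. Store a cheapest completion with each prefix. Start with the empty prefix, and repeat the following steps.

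1. Remove a prefix $w$ whose stored completion $x_1\cdots x_{\ell n}$ has least cost, and list that completion.
2. For each $i$ with $|w|<i\le\ell n$, insert the prefix $x_1\cdots x_{i-1}(1-x_i)$ and compute a cheapest completion of it.

Every other completion of $w$ has a unique first position at which it differs from $x$, so the partition property is preserved. Hence step 1 always lists a cheapest remaining colouring. Step 2 uses at most $\ell n$ flows. ∎

For fixed $k$, it takes $O(n+p)$ time to build a network, evaluate a cost, or count components. The algorithm stores $O(n^{2k-1})$ prefixes, so a binary heap handles each insertion or removal in $O(\log n)$ operations. This accounts for the other work in the Theorem.

## 4. Counting: proof of Lemma 2

The idea is to find an edge that is monochromatic in many decoys, and to contract it. Put
$$t=k-1,\qquad B(n)=t\,q^t\binom nt\binom{n-1}t .$$
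We prove by induction on $n\ge k$ that the number of decoys is at most
$$B(n)\Bigl(1-\frac1{n-t+1}\Bigr). \tag{1}$$

**Nearly constant colourings.** Call a colouring *nearly constant* if some colour appears on more than $n-t$ vertices. Such a colouring is constant outside some set of $t-1$ vertices. Since $\binom{n-1}{t}\ge n-t$, the number of these colourings is at most
$$q^t\binom n{t-1}=\frac{t\,q^t}{n-t+1}\binom nt\le B(n)\Bigl(\frac1{n-t}-\frac1{n-t+1}\Bigr).$$
Let $\mathcal D$ be the set of decoys that are not nearly constant. To prove (1), it suffices to show
$$|\mathcal D|\le B(n)\Bigl(1-\frac1{n-t}\Bigr). \tag{2}$$

This is clear if $\mathcal D$ is empty, so suppose it is not. Call an edge *small* if it has at most $n-t$ vertices. Every decoy $\varphi$ has a monochromatic edge, since otherwise $G-\delta(\varphi)$ would have $n\ge k$ components. For $\varphi\in\mathcal D$, every monochromatic edge is small. Hence a small edge exists. This forces $n-t\ge 2$, which also settles the base case $n=k$.

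**Choosing an edge.** Choose $\varphi\in\mathcal D$ uniformly at random, and choose a $t$-element set $T\subseteq V$ uniformly at random. Deleting the edges that meet $T$ isolates $t$ vertices and leaves at least one more component. These edges thus cost at least $\lambda(G)$, whereas $\delta(\varphi)$ costs at most $\lambda(G)$. Taking complements and expectations gives
$$\sum_{e\in E}c(e)\Pr[e\text{ is monochromatic}]\ \ge\ c(E)-\lambda(G)\ \ge\ \sum_{e\in E}c(e)\Pr[e\cap T=\emptyset].$$
Both probabilities are zero unless $e$ is small. A small edge exists and all costs are positive, so some small edge $e$ satisfies
$$\Pr[e\text{ is monochromatic}]\ \ge\ \Pr[e\cap T=\emptyset]\ =\ \binom{n-|e|}t\Big/\binom nt\ >\ 0. \tag{3}$$

**Contracting it.** Form $G/e$ by identifying the vertices of $e$ and discarding the edges that become singletons. All other edges keep their costs. The new number of vertices is $n'=n-|e|+1$, and $k\le n'\le n-1$.

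For every edge set $F$ of $G/e$, the hypergraphs $(G/e)-F$ and $G-F$ have the same number of components. In particular, $\lambda(G/e)\ge\lambda(G)$. Moreover, the colourings of $G$ that are constant on $e$ correspond bijectively to the colourings of $G/e$, and the correspondence preserves $\delta(\varphi)$. So distinct decoys of $G$ that are constant on $e$ give distinct decoys of $G/e$.

By (3) and the induction hypothesis,
$$|\mathcal D|\cdot\frac{\binom{n'-1}t}{\binom nt}\ \le\ t\,q^t\binom{n'}t\binom{n'-1}t\Bigl(1-\frac1{n'-t+1}\Bigr).$$
Cancelling $\binom{n'-1}t$ and using $n'\le n-1$ gives (2). ∎

## 5. Remarks

**The order of the bits matters.** If the matrix were read column by column, a prefix could give three vertices three different colours. Finding a cheapest completion would then be the NP-hard multiway cut problem [6]. Reading row by row leaves at most one row partly decided, so only a two-sided cut is ever needed.

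**The stopping rule matters.** The algorithm counts components rather than colours, and this is what handles ties. For example, if $V$ is the only edge, all nonconstant colourings have cost $\lambda(G)$. For $k\ge3$, exponentially many of them use fewer than $k$ colours. None of them is a decoy, and the algorithm stops at the first one.

**Resources.** Probability and contraction appear only in the analysis. The algorithm works on the original hypergraph and does not need to know $\lambda(G)$. Its heap uses $n^{O(k)}$ space, which is polynomial for fixed $k$.
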